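\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\WW}{\mathcal W}
\newcommand{\1}{\mathbf 1}

\begin{document}
\title{The Increments of the Directed Geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the longest increasing subsequence of a large random permutation, drawn as a curve. After rescaling it converges to a geodesic of the directed landscape. The increments of that geodesic over short intervals have a universal limit law, which Dauvergne, Sarkar and Vir\'ag characterised by a variational problem.

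Here we compute this law. Its distribution function is given explicitly in terms of the Airy kernel, or equivalently of Painlev\'e~II. From the formula we obtain the constant in the three-halves variation of the geodesic, and we show that the tails are $\exp(-s^3/2+O(\log s))$.

An increment involves the geodesic at two times. We show that it can nevertheless be read off from a space-like path of interlacing partitions.
\end{abstract}
\maketitle

\section{Introduction}

Hammersley~\cite{Ha72} turned Ulam's question about increasing subsequences into a question about paths. One scatters Poisson points in a square and looks for the increasing path that collects the most. The number collected has Tracy--Widom fluctuations~\cite{BDJ99}. The path itself converges~\cite{DV21} to a random curve $\pi:[0,1]\to\RR$, the geodesic from $(0,0)$ to $(0,1)$ in the directed landscape $\LL$ of~\cite{DOV22}.

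Exact formulas for passage times are plentiful, but there are few for the location of the path. The free endpoint was treated in~\cite{MQR13,Sc12}. With stationary boundary data the position at a given time is governed by the scaling function of~\cite{PS04,FS06}, see~\cite{MT17}. Liu~\cite{Li22} found the law of $\pi(t)$ for fixed $t$. Each of these results concerns a single time. On the lattice scale, the environment seen from a geodesic is described in~\cite{MSZ21}.

The increments of $\pi$ were studied by Dauvergne, Sarkar and Vir\'ag~\cite{DSV22}. Let $B$ be a standard two-sided Brownian motion and $R$ a standard two-sided three-dimensional Bessel process started at $0$, with $B$, $R$, $\LL$ independent. They show that
\begin{equation}\label{eq:bessel}
B(x)-R(x)+\LL(x,0;y,1)-B(y)-R(y)
\end{equation}
almost surely has a unique maximiser $(X,Y)$. With $\Xi=Y-X$ and $0<t<1$, they prove that as $h\to0$
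\[
\frac{\pi(t+h)-\pi(t)}{h^{2/3}}\to\Xi,\qquad
\sum_j|\pi(jh+h)-\pi(jh)|^{3/2}\to\EE|\Xi|^{3/2},
\]
in law and in probability respectively. Thus $\Xi$ is to the directed geodesic what the normal law is to Brownian motion. They also bound its tails by $Ce^{-cs^3}$. As far as we know, the law of $\Xi$, the variation constant and the constant in the tail have all remained undetermined. We determine all three.

For $r\in\RR$ let $A$ be the operator on $L^2(0,\infty)$ with kernel $\Ai(r+x+y)$, so that $F_2(r)=\det(I-A^2)$ is the Tracy--Widom distribution. Write $\langle f,g\rangle=\int_0^\infty fg$ and put
\[
\theta(w)=\tfrac13w^3-rw,\qquad e_w(x)=e^{-wx},\qquad c_w=e^{\theta(w)}e_w-Ae_{-w}.
\]
For $\Re(w+w')>0$ define
\begin{equation}\label{eq:k}
k(w,w')=\frac1{w+w'}-\langle c_w,c_{w'}\rangle-\langle Ac_w,(I-A^2)^{-1}Ac_{w'}\rangle .
\end{equation}
This extends to an entire function of $(w,w')$. Set
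\[
\WW[k]=k\,\partial_w\partial_{w'}k-\partial_wk\,\partial_{w'}k,
\]
and let $Q(v,s)$ be the value of $F_2(r)\WW[k]$ at $r=v+s^2$, $w=s$, $w'=-s$.

\begin{theorem}\label{thm:law}
The integral
\[
\Lambda(s)=\int_\RR\Big[\1\{v>0\}\Big(\frac{v^4}{12}+\frac v3+s^2\Big)-Q(v,s)\Big]dv
\]
converges absolutely and extends to an even entire function of $s$. For every $s\in\RR$,
\[
\PP[\Xi\le s]=\frac12+\frac12\Lambda'(s)-\frac s3\Lambda''(s).
\]
In particular $\Xi$ has the analytic density $(\Lambda''-2s\Lambda''')/6$.
\end{theorem}

The proof is completed in Section~\ref{sec:distribution}.

The formula can also be written with the Hastings--McLeod function $q\sim\Ai$, although we shall not use this. Let $\partial_r\psi_1=q\psi_2$ and $\partial_r\psi_2=q\psi_1-w\psi_2$, with $\psi_1\to1$ and $e^{-\theta(w)}\psi_2\to1$ as $r\to\infty$. Then, by~\cite{BR00,Ba06},
\[
k(w,w')=\frac{\psi_1(w)\psi_1(w')-\psi_2(w)\psi_2(w')}{w+w'}.
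\]

Theorem~\ref{thm:law} comes from a two-time identity for geodesics with Brownian boundary data. Let $B_1,B_2$ be standard two-sided Brownian motions, independent of each other and of $\LL$. For $\varepsilon>0$ put
\[
f(x)=\sqrt2B_1(x)-2\varepsilon|x|,\qquad g(x)=\sqrt2B_2(x)-2\varepsilon|x|,
\]
and for $s\in\RR$, $t>0$ consider
\begin{equation}\label{eq:roof}
f(x)+\LL(x,0;y,t)+g(y-s).
\end{equation}

\begin{theorem}\label{thm:roof}
Let $m_\varepsilon(s,t)$ be the expected maximum of~\eqref{eq:roof}. Let $p_\varepsilon(s,t)$ be the probability that its maximiser satisfies $x>0$ and $y<s$. Then
\[
4\varepsilon^2p_\varepsilon=\varepsilon^2+\partial_tm_\varepsilon-\varepsilon\,\partial_sm_\varepsilon ,
\]
and $m_\varepsilon$ is given explicitly by~\eqref{eq:mean}.
\end{theorem}

This too is proved in Section~\ref{sec:distribution}. The formula of Theorem~\ref{thm:law} is well suited to asymptotics. For $s>0$ let
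\[
D(s)=\Lambda(s)-s-\frac{8}{15\sqrt\pi}(2s)^{5/2}.
\]

\begin{theorem}\label{thm:tail}
For $s>0$ we have $\EE(\Xi-s)_+=(5D(s)-2sD'(s))/6$. As $s\to\infty$, both $D(s)$ and $\PP[\Xi>s]$ equal
\[
\exp\big(-\tfrac12s^3+O(\log s)\big).
\]
\end{theorem}

This is proved in Section~\ref{sec:asymptotics}.

\begin{corollary}
We have $\EE|\Xi|=\frac53\Lambda(0)$ and, for $p>1$,
\[
\EE|\Xi|^p=\frac{p(p-1)(2p+3)}3\int_0^\infty s^{p-2}D(s)\,ds.
\]
In particular, the three-halves variation of $\pi$ is $\frac32\int_0^\infty s^{-1/2}D(s)\,ds$.
\end{corollary}
\begin{proof}
The law of $\Xi$ is symmetric. Hence $\EE|\Xi|=2\EE\,\Xi_+$ and
\[
\EE|\Xi|^p=2p(p-1)\int_0^\infty s^{p-2}\,\EE(\Xi-s)_+\,ds.
\]
Insert Theorem~\ref{thm:tail} and integrate by parts.
\end{proof}

Our starting point is the idea of Adler, Nordenstam and van Moerbeke~\cite{ANM14}. An interlacing process with two parameters may have no usable joint law. Along a space-like path, however, it is a Markov chain whose steps are determinants, and these can be summed.

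The two ends of a geodesic are separated in the time-like direction, so the idea does not seem to apply to them. What we observe is that a strip which grows first to the left and then to the right still traces out a space-like path. Its top particle stays put during both steps exactly when some geodesic avoids both new sides. This is an event about the two ends at once.

That the direction of growth does not matter is a classical property of tableaux, and a simple case of the invariances in~\cite{BGW22,Da22}. The boundary sources and the function $k$ go back to Baik and Rains~\cite{BR00}, and the one-point law that we need is that of Borodin and P\'ech\'e~\cite{BP08}. We control exit points by varying the boundary intensity, following Cator and Groeneboom~\cite{CG06}.

Sections~\ref{sec:landscape}--\ref{sec:tricks} collect the tools. Section~\ref{sec:markov} proves an exact identity in a finite rectangle, and Section~\ref{sec:computations} computes the limit of the mean passage time that appears in it. Section~\ref{sec:distribution} assembles the distribution, and Section~\ref{sec:asymptotics} treats its tail.

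Two related questions are not answered here. We do not compute the joint law of several increments, nor the law of the weight collected during an increment, which governs the cubic variation in~\cite{DSV22}.

\section{The directed landscape}\label{sec:landscape}

We need two facts about $\LL$. First, by~\cite{DOV22}, it is continuous and its law is invariant under spatial translations. Moreover, for $t$ in a compact subset of $(0,\infty)$ there is a finite random $C$ with
\begin{equation}\label{eq:growth}
|\LL(x,0;y,t)+(x-y)^2/t|\le C\log^2(2+|x|+|y|).
\end{equation}

Second, take a Poisson process of intensity one in the plane, and give the point $(tT+xT^{2/3},tT-xT^{2/3})$ the coordinates $(x,t)$. From the size of the longest chain between two points subtract their $\ell^1$ distance, and divide by $T^{1/3}$. By~\cite{DV21}, the resulting function of $(x,t;y,t')$ converges in law to $\LL$ as $T\to\infty$, uniformly on compact subsets of $\{t<t'\}$.

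\begin{lemma}\label{lem:max}
Almost surely, \eqref{eq:bessel} and~\eqref{eq:roof} tend to $-\infty$ as $|x|+|y|\to\infty$. The maximiser of~\eqref{eq:roof} is almost surely unique and has $x\ne0$, $y\ne s$. The function $p_\varepsilon$ is continuous.
\end{lemma}
\begin{proof}
The first claim follows from~\eqref{eq:growth} and the standard almost sure bounds
\[
|B(x)-B(y)|\le C(1+|x-y|)\log(2+|x|+|y|),
\]
$B_i(x)=o(|x|)$, and $R(x)\ge|x|^{1/4}$ for large $|x|$. For~\eqref{eq:roof} the decay is locally uniform in $(s,t)$.

The first coordinate of a maximiser maximises $f$ plus an independent continuous function. It is therefore unique by~\cite[Lemma 2.6]{KP90}. By the Cameron--Martin theorem, translating $f$ and $g$ replaces the laws of their increments by equivalent laws. So if the first coordinate had one atom, it would have an atom at every point, which is impossible. The second coordinate is treated in the same way.

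It follows that the maximiser is almost surely continuous at any given $(s,t)$. This gives the last claim.
\end{proof}

\section{Introduction to Schur measures}\label{sec:schur}

\subsection{Tableaux}
The following facts can be found in~\cite{Fu97}. Schensted insertion associates a semistandard tableau to a word. The length of its first row is the length of the longest weakly increasing subsequence. The last entry of that row is the least letter that ends such a subsequence. Each tableau of shape $\mu$ comes from $f^\mu$ words, where $f^\mu$ counts the standard tableaux of that shape.

Write $\mu\prec\nu$ if $\nu_1\ge\mu_1\ge\nu_2\ge\mu_2\ge\cdots$. Take a tableau of shape $\mu$ and attach a weakly increasing word to the right of its reading word. By the Pieri rule, insertion is a bijection from such pairs onto the tableaux with shapes $\nu\succ\mu$. The same is true if the word is attached on the left.

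\subsection{The measure}
Fix $0<\alpha<1$ and define sequences by
\[
\sum_n\mathring h^a_nz^n=e^{az},\qquad \sum_nh^a_nz^n=\frac{e^{az}}{(1-\alpha z)^2}.
\]
Let $s^a_\lambda=\det[h^a_{\lambda_i-i+j}]$. We use this formula for any integer vector $\lambda$ with finitely many non-zero entries. Define $\mathring s^a_\mu$ likewise. For a partition it equals $a^{|\mu|}f^\mu/|\mu|!$.

The Schur measure gives a partition $\lambda$ the probability
\begin{equation}\label{eq:schur}
Z^{-1}s^a_\lambda s^b_\lambda,\qquad Z=e^{ab+2\alpha(a+b)}(1-\alpha^2)^{-4}.
\end{equation}
By~\cite{Ok01}, the points $\lambda_i-i$ form a determinantal process with kernel $\sum_{l\ge1}J_{i+l}\tilde J_{j+l}$. Here
\begin{equation}\label{eq:J}
J_n=\frac1{2\pi i}\oint_{|\zeta|=1}e^{a\zeta-b/\zeta}\Big(\frac{1-\alpha/\zeta}{1-\alpha\zeta}\Big)^2\frac{d\zeta}{\zeta^{n+1}},
\end{equation}
and $\tilde J_n$ is the same with $a$ and $b$ exchanged.

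\section{Two tricks}\label{sec:tricks}

\subsection{Freezing the top particle}
Let $e=(1,0,0,\dots)$. The following is a flagged Jacobi--Trudi identity.

\begin{lemma}\label{lem:freeze}
For every partition $\lambda$,
\[
\sum_{\substack{\mu\prec\nu\prec\lambda\\ \mu_1=\lambda_1}}\alpha^{|\lambda|-|\mu|}\mathring s^a_\mu=s^a_\lambda-2\alpha s^a_{\lambda-e}+\alpha^2s^a_{\lambda-2e}.
\]
\end{lemma}
\begin{proof}
Use determinants of a size $N\ge2$ larger than the length of $\lambda$, and first sum over $\mu$. The first row is fixed. For $i\ge2$ the variable $\mu_i$ runs over $[\nu_{i+1},\nu_i]$ and occurs only in row $i$.

Let $h'_n$ be the coefficients of $e^{az}/(1-\alpha z)$. Then $\mathring h^a_n=h'_n-\alpha h'_{n-1}$, so the sum telescopes and row $i$ becomes
\[
h'_{\nu_i-i+j}-\alpha^{\nu_i-\nu_{i+1}+1}h'_{\nu_{i+1}-(i+1)+j}.
\]
The second term vanishes for $i=N$. Row operations, performed from the bottom upwards, remove it from the other rows.

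Summing over $\nu$ in the same way replaces $h'$ by $h^a$. The first row still contains $\mathring h^a_n=h^a_n-2\alpha h^a_{n-1}+\alpha^2h^a_{n-2}$, and linearity in that row finishes the proof.
\end{proof}

\subsection{Moving the origin to the maximum}
For $\kappa>0$ let $\mathbf P_\kappa$ be the law of a two-sided process whose halves are independent diffusions started at $0$, with generator
\[
\tfrac12\partial_r^2+\kappa\coth(\kappa r)\partial_r.
\]
This diffusion is Brownian motion with drift $\kappa$ conditioned to stay positive. The next lemma is a reformulation of Williams' path decomposition.

\begin{lemma}\label{lem:williams}
Let $W(x)+\kappa|x|$ be a standard two-sided Brownian motion. Let $z$ be the location of the maximum of $W$, and put $R(x)=W(z)-W(z+x)$. Then $(z,R)$ has law
\[
2\kappa^2e^{-2\kappa R(-z)}\,dz\,\mathbf P_\kappa(dR).
\]
\end{lemma}
\begin{proof}
By symmetry it is enough to treat $z>0$. The maximum $M$ of $W$ on $[0,\infty)$ is exponential with rate $2\kappa$. By~\cite{Wi74}, given $M$, the two pieces of $M-W$ on $[0,\infty)$ that issue from the maximum are independent copies of the diffusion. The forward piece runs for ever. The backward piece is stopped at its last visit to $M$.

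The other half of $W$ stays below $M$ with probability $1-e^{-2\kappa M}$. Conditionally on this, it continues the backward piece as a fresh copy of the diffusion started at $M$.

Let $\ell^M_z$ be the occupation density of the diffusion at $M$ up to time $z$. Then $\EE\,\ell^M_\infty=(1-e^{-2\kappa M})/\kappa$. By the last exit formula~\cite{PY81}, stopping at the last visit to $M$ is the same as stopping at a time $z$ chosen with weight $d\ell^M_z/\EE\,\ell^M_\infty$. So the weight of $(M,z)$ relative to $\mathbf P_\kappa$ is
\[
2\kappa e^{-2\kappa M}dM\cdot\kappa\,d\ell^M_z .
\]
Integrate over $M$ using the occupation formula.
\end{proof}

\section{Markovness along nested strips}\label{sec:markov}

Place independent random points in the rectangle $[0,a]\times[0,b]$ as follows. The interior carries a Poisson process of intensity $1$. Each of the four sides carries a Poisson process of intensity $\alpha$. Each corner carries $j\ge0$ points with probability $(1-\alpha^2)\alpha^{2j}$. A chain is a sequence of these points that is weakly increasing in both coordinates, and $L$ is the size of the longest chain.

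Read the heights of the points in lexicographic order. This gives a word $\mathsf{uwv}$ in the alphabet $[0,b]$, where $\mathsf u$ and $\mathsf v$ come from the closed left and right sides. Let $\mu,\nu,\lambda$ be the shapes of $\mathsf w$, $\mathsf{uw}$, $\mathsf{uwv}$, and let $P$ be the tableau of $\mathsf{uwv}$. Then $L=\lambda_1$.

Let $\varpi$ be Lebesgue measure on $(0,b)$ together with atoms of mass $\alpha$ at $0$ and at $b$. Give a word or a tableau the product of $\varpi$ over its letters. By the branching rule, the tableaux of shape $\lambda$ have total mass $s^b_\lambda$.

\begin{proposition}\label{prop:markov}
The joint law of $(\mu,\nu,\lambda,P)$ is
\[
Z^{-1}\,\mathring s^a_\mu\;\alpha^{|\nu|-|\mu|}\1\{\mu\prec\nu\}\;\alpha^{|\lambda|-|\nu|}\1\{\nu\prec\lambda\}\;\varpi(dP).
\]
In particular $\lambda$ has the law~\eqref{eq:schur}.
\end{proposition}
\begin{proof}
Relative to $\varpi$, the word $\mathsf w$ has density proportional to $a^n/n!$, where $n$ is its length. Its tableau therefore has density proportional to $\mathring s^a_\mu$. The words $\mathsf u$ and $\mathsf v$ are weakly increasing, with densities proportional to $\alpha^{|\mathsf u|}$ and $\alpha^{|\mathsf v|}$.

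Apply the Pieri bijection first on the left and then on the right. Both bijections only rearrange letters, so they preserve $\varpi$.
\end{proof}

Let $\mathcal E$ be the event that $L\ge1$, that some longest chain avoids the closed left and right sides, and that every longest chain ends on the top side.

\begin{proposition}\label{prop:exact}
We have
\[
\PP[\mathcal E]=\alpha\big(\partial_b\EE L-2\alpha+\alpha^2\partial_a\EE L\big).
\]
\end{proposition}
\begin{proof}
The event says that $\mu_1=\lambda_1$ and that the first row of $P$ ends in the largest letter $b$. Deleting that letter leaves an arbitrary tableau of shape $\lambda-e$ and removes a factor $\alpha$. Apply Lemma~\ref{lem:freeze} and rename $\lambda-e$ as $\lambda$. This gives
\begin{equation}\label{eq:three}
\PP[\mathcal E]=\frac\alpha Z\sum_\lambda\big(s^a_{\lambda+e}-2\alpha s^a_\lambda+\alpha^2s^a_{\lambda-e}\big)s^b_\lambda .
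\end{equation}
If $\lambda_1=\lambda_2$ then $s^a_{\lambda-e}=0$, because two rows coincide.

Write $\mu\nearrow\lambda$ if $\lambda$ is $\mu$ with one box added. The Pieri rule and~\eqref{eq:schur} give
\[
\partial_as^a_\lambda=\sum_{\mu:\,\mu\nearrow\lambda}s^a_\mu,\qquad
\sum_{\lambda:\,\mu\nearrow\lambda}s^b_\lambda=(b+2\alpha)s^b_\mu,\qquad
\partial_aZ=(b+2\alpha)Z.
\]
The sum $Z\,\EE L$ is an everywhere convergent power series in $a,b$ with non-negative coefficients, so it can be differentiated termwise. Hence
\[
\partial_a\EE L=\frac1Z\sum_{\mu\nearrow\lambda}(\lambda_1-\mu_1)s^a_\mu s^b_\lambda=\frac1Z\sum_\lambda s^a_{\lambda-e}s^b_\lambda .
\]
This identifies the third sum in~\eqref{eq:three}. By symmetry the first is $\partial_b\EE L$.
\end{proof}

\section{Definitions and computations}\label{sec:computations}

Fix $\varepsilon>0$. For large $T$ put
\begin{equation}\label{eq:scale}
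a=tT+sT^{2/3},\quad b=tT-sT^{2/3},\quad \alpha=1-\varepsilon T^{-1/3},\quad L_T=\frac{L-2tT}{T^{1/3}} .
\end{equation}
Unless otherwise stated, contours below run from $\infty e^{-i\pi/3}$ to $\infty e^{i\pi/3}$.

\subsection{The passage time}
With a contour passing to the left of $\varepsilon$, let
\[
\mathcal J_s(u)=\int\frac{dz}{2\pi i}\,e^{tz^3/3+sz^2-uz}\Big(\frac{\varepsilon+z}{\varepsilon-z}\Big)^2,\qquad
\mathcal K(u,u')=\int_0^\infty\mathcal J_s(u+l)\mathcal J_{-s}(u'+l)\,dl .
\]

\begin{lemma}\label{lem:onepoint}
We have $\PP[L_T\le u]\to\det(I-\mathcal K)_{L^2(u,\infty)}$. Moreover $\EE L_T^2$ is bounded for large $T$, locally uniformly in $(s,t)$.
\end{lemma}
\begin{proof}
In~\eqref{eq:J} put $\zeta=\exp(zT^{-1/3})$ and $n=2tT+uT^{1/3}$. For bounded $z$,
\[
a\zeta-b/\zeta-n\log\zeta=2sT^{2/3}+tz^3/3+sz^2-uz+o(1).
\]
Choose $\gamma>2\varepsilon$ with $\gamma t>|s|$. Replace the contour by the line $\Re z=\gamma$ together with the clockwise circle $|z-\varepsilon|=\varepsilon/2$.

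On the line the rational factor is bounded. The real part of $a\zeta-b/\zeta$ is $(a|\zeta|-b/|\zeta|)\cos\arg\zeta$, which lies at least $c(\Im z)^2$ below its value at $z=\gamma$. By dominated convergence,
\[
T^{1/3}e^{-2sT^{2/3}}J_n\to\mathcal J_s(u),
\]
with a bound $Ce^{-\varepsilon u/2}$ for $u$ bounded below. The same holds for $\tilde J_n$ with $-s$ in place of $s$.

By Hadamard's inequality the Fredholm series converge. The trace of the kernel gives $\PP[L_T>u]\le Ce^{-\varepsilon u}$ for $u\ge0$. Finally $L$ is at least the size of the longest interior chain, whose rescaled second moment is bounded~\cite{BDJ99}. All these bounds are locally uniform in $(s,t)$.
\end{proof}

\subsection{Reduction to the Airy kernel}
In the rest of this section $w=\varepsilon+s$, $w'=\varepsilon-s$ and $\sigma=w+w'=2\varepsilon$.

\begin{lemma}\label{lem:rank}
For $t=1$ and $r=u+s^2$,
\[
\det(I-\mathcal K)_{L^2(u,\infty)}=\sigma^4F_2(r)\,\WW[k](w,w').
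\]
\end{lemma}
\begin{proof}
Complete the cubes in $\mathcal J_{\pm s}$ and integrate over $l$. After conjugation by $e^{sx}$, the kernel $\mathcal K(u+x,u+x')$ becomes
\[
\iint\frac{dz\,dz'}{(2\pi i)^2}\,\frac{e^{\theta(z)-zx+\theta(z')-z'x'}}{z+z'}\Big(1+\frac{\sigma(z+z')}{\xi\xi'}\Big)^2,
\qquad \xi=w-z,\quad \xi'=w'-z'.
\]
The contours pass to the left of $w$ and $w'$, with $\Re(z+z')>0$. Since $z+z'=\sigma-\xi-\xi'$, the rational factor equals
\[
\frac1{z+z'}+\frac{2\sigma}{\xi\xi'}-\frac{\sigma^2}{\xi^2\xi'}-\frac{\sigma^2}{\xi\xi'^2}+\frac{\sigma^3}{\xi^2\xi'^2}.
\]
Moving a contour that passes to the left of $w$ across the pole shows that
\begin{equation}\label{eq:c}
c_w(x)=\int\frac{dz}{2\pi i}\frac{e^{\theta(z)-zx}}{w-z}.
\end{equation}
The kernel is therefore $A^2+\sum_{i,j=0}^1M_{ij}\,\partial_w^ic_w\otimes\partial_{w'}^jc_{w'}$, where
\[
M=\begin{bmatrix}2\sigma&\sigma^2\\ \sigma^2&\sigma^3\end{bmatrix},\qquad
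\det M=\sigma^4,\qquad
M^{-1}=\Big[\partial_w^i\partial_{w'}^j\frac1{w+w'}\Big]_{i,j=0}^1 .
\]
Apply the determinant formula for a perturbation of rank two. If $w$ or $w'$ is not positive, apply it before the conjugation, where all four functions are square integrable. The inner products that occur are the same.
\end{proof}

\subsection{The mean}
Let $k_0=(1-e^{\theta(w)+\theta(w')})/(w+w')$, which is~\eqref{eq:k} with $A$ replaced by $0$. Put $r_0=s^2+\varepsilon^2/3$, $v=r-r_0$ and $\omega=e^{\theta(w)+\theta(w')}=e^{-\sigma v}$. Differentiation gives
\begin{equation}\label{eq:k0}
\begin{split}
\sigma^4\WW[k_0]&=(1-\omega)^2-\sigma^2\omega\,\theta'(w)\theta'(w')\\
&=(1-\omega)^2-\sigma^2\omega\big((v-\sigma^2/6)^2-\sigma^2s^2\big).
\end{split}
\end{equation}
As $\sigma\to0$ this gives $\WW[k_0]\to v^4/12+v/3+s^2$. Hence the function
\[
\Lambda(\varepsilon,s)=\int_\RR\big(\1\{r>r_0\}\WW[k_0]-F_2\WW[k]\big)\,dr
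\]
satisfies $\Lambda(0,s)=\Lambda(s)$.

\begin{lemma}\label{lem:mean}
The function $k$ is entire. The integral $\Lambda(\varepsilon,s)$ converges absolutely and extends to an entire function of $(\varepsilon,s)$, even in $s$. The limit of $\EE L_T-1/\varepsilon$ is
\begin{equation}\label{eq:mean}
\frac3{4\varepsilon}-\varepsilon^2t-8\varepsilon^3s^2+\frac89\varepsilon^5t^2+16\varepsilon^4t^{5/3}\Lambda(\varepsilon t^{1/3},st^{-2/3}).
\end{equation}
\end{lemma}
\begin{proof}
Let $(w,w')$ range over a compact subset of $\mathbb C^2$. For every $\gamma>0$ we have $|\Ai(x)|\le C_\gamma e^{-\gamma x}$ on $\RR$. In $k-k_0$, every variable of integration occurs in an Airy function. Thus $k-k_0$ is entire, and it decays faster than any exponential as $r\to+\infty$. The function $k_0$ is entire and grows at most exponentially. By Cauchy's estimates the integrand of $\Lambda$ is therefore integrable at $+\infty$.

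Now let $r\to-\infty$. The continued sum of the first two terms of~\eqref{eq:k}, and the norm of $Ac_w$, are $O(e^{C|r|})$. Expand the $2\times2$ determinant $\WW[k]$. The resolvent enters only through its exterior powers of order $j\le2$. If $1>\rho_1\ge\rho_2\ge\cdots\ge0$ are the eigenvalues of $A^2$, then
\begin{equation}\label{eq:wedge}
F_2(r)\,\big\|{\textstyle\bigwedge^j}(I-A^2)^{-1}\big\|\le\prod_{i\ge3}(1-\rho_i)\le\min\big(1,e^{2-\Tr A^2}\big).
\end{equation}
Also $\Tr A^2=\int_0^\infty x\Ai(r+x)^2dx\ge c|r|^{3/2}$. This gives integrability at $-\infty$.

These bounds are uniform on compact sets. Moving the cutoff from $r_0$ to $0$ changes $\Lambda$ by an entire function, so $\Lambda$ is entire. It is even because $k$ is symmetric.

For $t=1$, Lemmas~\ref{lem:onepoint} and~\ref{lem:rank} give
\[
\lim\EE L_T=r_0-s^2+\int_{r_0}^\infty\big(1-\sigma^4\WW[k_0]\big)dr+\sigma^4\Lambda(\varepsilon,s).
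\]
By~\eqref{eq:k0} the integral equals $7/(2\sigma)-\sigma^2/3-\sigma^3s^2+\sigma^5/36$. This proves~\eqref{eq:mean} for $t=1$. The substitution $z\mapsto t^{-1/3}z$ in $\mathcal J_{\pm s}$ gives the general case.
\end{proof}

\section{The Distribution}\label{sec:distribution}

\subsection{Computing $p_\varepsilon$}

\begin{proof}[Proof of Theorem~\ref{thm:roof}]
Use the scaling~\eqref{eq:scale}. Every longest chain contains the points at $(0,0)$ and at $(a,b)$. Their rescaled number has mean tending to $1/\varepsilon$. Both corners are empty with probability $(1-\alpha^2)^2\sim4\varepsilon^2T^{-2/3}$, and this is necessary for $\mathcal E$. Let $L'_T$ be $L_T$ with these points removed.

A chain lies on a path that follows the bottom or left side, crosses the interior, and then follows the top or right side. Label the point where it leaves the first of these sides by its spatial coordinate $x$ from Section~\ref{sec:landscape}. Label the point where it joins the last one by $y$. Then $x>0$ on the bottom side and $y<s$ on the top side.

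Centre each of the three pieces by its $\ell^1$ length. This writes $L'_T$ as the maximum of a random function of $(x,y)$. By Donsker's theorem and~\cite{DV21}, this function converges in law to~\eqref{eq:roof}, uniformly on compact sets.

We check that its maximisers are tight. Let $U$ be the supremum of $|x|$ over the maximisers. Replace $\varepsilon$ by $\varepsilon/2$, adding independent points on the sides and increasing the corner weights. A boundary piece of length $2UT^{2/3}$ receives $\varepsilon UT^{1/3}$ new points on average. Hence $\varepsilon\,\EE U$ is at most the increase in $\EE L_T$, which is bounded by Lemma~\ref{lem:onepoint}. The same argument applies to $|y-s|$.

By Lemma~\ref{lem:max}, the maximum and the set of maximisers therefore converge in law to those of~\eqref{eq:roof}. Second moments are bounded, so Lemma~\ref{lem:mean} shows that $m_\varepsilon$ is given by~\eqref{eq:mean}.

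Suppose that the two corners are empty. If all maximisers have $x>0$ and $y<s$, then $\mathcal E$ occurs. If $\mathcal E$ occurs, then some maximiser has $x\ge0$ and $y\le s$. By Lemma~\ref{lem:max},
\[
T^{2/3}\PP[\mathcal E]\to4\varepsilon^2p_\varepsilon(s,t),
\]
and the left side is at most $4\varepsilon^2$.

In the variables $(s,t)$, Proposition~\ref{prop:exact} reads
\[
\frac{T^{2/3}}\alpha\PP[\mathcal E]=\varepsilon^2+\frac{1+\alpha^2}2\,\partial_t\EE L_T-\frac{1+\alpha}2\,\varepsilon\,\partial_s\EE L_T .
\]
The functions $\EE L_T$ converge pointwise and are locally bounded. So we may pass to the limit in the sense of distributions on $\RR\times(0,\infty)$. Both sides of the resulting identity are continuous, so it holds at every point.
\end{proof}

\subsection{Removing the drift}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
The claims about $\Lambda$ are in Lemma~\ref{lem:mean}. Insert~\eqref{eq:mean} into Theorem~\ref{thm:roof} and set $t=1$. The terms of order $\varepsilon^2$ cancel, leaving
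\begin{equation}\label{eq:Psi}
\lim_{\varepsilon\to0}\frac{p_\varepsilon(s,1)}{8\varepsilon^2}=\Psi(s):=\frac s2+\frac{5\Lambda(s)-2s\Lambda'(s)}6 .
\end{equation}

Let $\bar p_\varepsilon(s)$ be the probability that the maximiser of $f(x)+\LL(x,0;y,1)+g(y)$ has $x>0$ and $y<s$. By the Cameron--Martin theorem, the increments of $g(\cdot-s)$ have density $e^{2\varepsilon g(s)}$ relative to those of $g$. Split according to whether $|g(s)|\le\varepsilon^{-1/2}$. This gives
\[
p_\varepsilon(s,1)=(1+O(\sqrt\varepsilon))\,\bar p_\varepsilon(s)+O(e^{-c/\varepsilon}),
\]
so~\eqref{eq:Psi} also holds for $\bar p_\varepsilon$.

Apply Lemma~\ref{lem:williams} to $W=(f+g)/2$, with $\kappa=2\varepsilon$. The process $(f-g)/2$ is a standard Brownian motion, and it and $\LL$ are independent of $W$. So after translation by $z$ the function to be maximised is, up to a constant, \eqref{eq:bessel} with the process $R$ of that lemma. Let $R_\kappa$ have law $\mathbf P_\kappa$ and let $(X_\kappa,Y_\kappa)$ be the corresponding maximiser. With $u=-z$ we obtain
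\[
\frac{\bar p_\varepsilon(s)}{8\varepsilon^2}=\EE\int\1\{Y_\kappa-s<u<X_\kappa\}\,e^{-2\kappa R_\kappa(u)}\,du .
\]
Thus, for $s'<s$,
\begin{equation}\label{eq:diff}
\frac{\bar p_\varepsilon(s)-\bar p_\varepsilon(s')}{8\varepsilon^2}
=\EE\int_{s'}^s\1\{Y_\kappa-X_\kappa<l\}\,e^{-2\kappa R_\kappa(Y_\kappa-l)}\,dl .
\end{equation}

Drive $R_\kappa$ and the Bessel process $R$ by the same Brownian motion. We have $0\le\kappa\coth(\kappa r)-1/r\le\kappa$, and $1/r$ is decreasing. Comparison of the two equations gives
\[
0\le R_\kappa(x)-R(x)\le\kappa|x| .
\]
The function being maximised therefore lies below~\eqref{eq:bessel} and converges to it locally uniformly. Since~\eqref{eq:bessel} tends to $-\infty$ and has a unique maximiser, $(X_\kappa,Y_\kappa)\to(X,Y)$ almost surely.

Bounded convergence in~\eqref{eq:diff} now gives
\[
\Psi(s)-\Psi(s')=\int_{s'}^s\PP[\Xi<l]\,dl .
\]
As $\Psi$ is smooth, $\PP[\Xi\le s]=\Psi'(s)$. This is the stated formula.
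\end{proof}

\section{Asymptotics}\label{sec:asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
We begin by rewriting $Q$ for large $s$. Let $w>y>0$. The definition of $c$ gives
\[
c_{-y}=e^{-\theta(y)}e_{-y}-Ae_y,\qquad Ac_{-y}=(I-A^2)e_y-e^{-\theta(y)}c_y .
\]
Insert these into~\eqref{eq:k}. Evaluate $\langle c_w,e_{-y}\rangle$ by~\eqref{eq:c} and move the contour to the left across $y$. The residue cancels the term $1/(w-y)$, and we obtain
\[
e^{\theta(y)}k(w,-y)=\int\frac{dz}{2\pi i}\frac{e^{\theta(z)}}{(w-z)(y-z)}+\langle Ac_w,(I-A^2)^{-1}c_y\rangle .
\]
By analyticity this also holds near $w=y=s$.

Take $1\le\gamma\le s-1$. For $i,j\in\{1,2\}$ put
\[
n_{ij}=\int_{\gamma+i\RR}\frac{dz}{2\pi i}\frac{e^{\theta(z)}}{(s-z)^{i+j}},\qquad
\phi_j(x)=\int_{\gamma+i\RR}\frac{dz}{2\pi i}\frac{e^{\theta(z)-zx}}{(s-z)^j}.
\]
Multiplying $k$ by a function of $w'$ multiplies $\WW[k]$ by the square of that function. Also $\partial_{w'}=-\partial_y$. Hence
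\begin{equation}\label{eq:Q}
Q=-e^{-2\theta(s)}\det(I-A^2)\,\det\big[n_{ij}+\langle\phi_i,A(I-A^2)^{-1}\phi_j\rangle\big].
\end{equation}
Let $Q_0=-e^{-2\theta(s)}\det n$. The contour integrals give
\begin{equation}\label{eq:bounds}
|n_{ij}|+\|\phi_j\|+\|A\|_{\mathrm{HS}}\le Ce^{\theta(\gamma)} .
\end{equation}

\emph{The correction.} When $e^{\theta(\gamma)}$ is small, expanding~\eqref{eq:Q} gives
\[
Q_0-Q=-e^{-2\theta(s)}\big(V+O(e^{6\theta(\gamma)})\big),
\]
where
\[
V=\iint A(x,x')\det\begin{bmatrix}n&\phi(x')\\ \phi(x)^{\mathsf T}&A(x,x')\end{bmatrix}dx\,dx'=O(e^{4\theta(\gamma)}).
\]
Write each $A(x,x')$ as $\int e^{\theta(z)-z(x+x')}dz/(2\pi i)$, apply Andr\'eief's identity, and integrate over $x$ and $x'$. The determinant of the functions $(s-z)^{-1}$, $(s-z)^{-2}$, $(z+z_0)^{-1}$ is a confluent Cauchy determinant. This gives
\begin{equation}\label{eq:V}
V=\frac16\int\prod_{j=0}^3\frac{e^{\theta(z_j)}dz_j}{2\pi i}\;
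\frac{(s+z_0)^4\prod_{1\le i<j\le3}(z_i-z_j)^2}{\prod_{j=1}^3(s-z_j)^4(z_j+z_0)^2}.
\end{equation}

Suppose that $s^2/16\le r\le s^2/2$, and put $z_j=\sqrt r+i\eta_j$. Then
\[
\theta(z_j)=-\tfrac23r^{3/2}-\sqrt r\,\eta_j^2-\tfrac i3\eta_j^3 .
\]
The Gaussian factor confines $\eta_j$ to the scale $s^{-1/2}$. The squared Vandermonde determinant is $-\prod(\eta_i-\eta_j)^2$. The remaining rational factor is positive at $\eta=0$ and varies on the scale $s$. By Laplace's method, uniformly in this range, $-V$ lies between two positive multiples of $s^{-19}e^{-8r^{3/2}/3}$. So $Q_0-Q$ is comparable to
\[
s^{-19}\exp\big(-\tfrac23s^3+2sr-\tfrac83r^{3/2}\big).
\]
The exponent is largest at $r=s^2/4$, where it equals $-s^3/2$.

For $r\ge s^2/2$ take $\gamma=2s/3$. Then
\[
|Q_0-Q|\le C\exp(-22s^3/81-2sr/3).
\]
For $r\le s^2/16$ take $\gamma=1$, and use~\eqref{eq:wedge}, \eqref{eq:bounds} and $\|A\|\le1$. Then
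\[
|Q|+|Q_0|\le Ce^{-2s^3/3+2sr}(1+e^{-4r}).
\]
These two ranges contribute $O(e^{-13s^3/24})$ to the integral over $r$. Altogether
\begin{equation}\label{eq:corr}
\int_\RR(Q_0-Q)\,dv=\exp\big(-\tfrac12s^3+O(\log s)\big).
\end{equation}

\emph{The main term.} Put $z_j=s-\xi_j$ and recall that $v=r-s^2$. Andr\'eief's identity gives
\[
Q_0=-\frac12\iint\frac{(\xi_1-\xi_2)^2}{\xi_1^4\xi_2^4}\prod_{j=1}^2e^{-\xi_j^3/3+s\xi_j^2+v\xi_j}\frac{d\xi_j}{2\pi i},\qquad 0<\Re\xi_j<s .
\]
For small $p>0$ place both contours on $\Re\xi=p/2$. Write $\tau=2s-p$ and $\varrho=\eta^2+p^2/4$. By Fourier inversion,
\[
\int_\RR e^{-pv}Q_0\,dv=e^{sp^2-p^3/3}\,\frac1\pi\int_\RR\frac{\eta^2e^{-\tau\varrho}}{\varrho^4}\,d\eta .
\]
Integrate the first three Taylor terms of $e^{-\tau\varrho}$ exactly, and use dominated convergence on the remainder. As $p\to0$,
\[
\frac1\pi\int_\RR\frac{\eta^2e^{-\tau\varrho}}{\varrho^4}\,d\eta=\frac2{p^5}-\frac\tau{p^3}+\frac{\tau^2}{2p}-\frac{8\tau^{5/2}}{15\sqrt\pi}+o(1).
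\]
Therefore
\[
\int_\RR e^{-pv}Q_0\,dv=\frac2{p^5}+\frac1{3p^2}+\frac{s^2}p-s-\frac{8(2s)^{5/2}}{15\sqrt\pi}+o(1).
\]
The first three terms are the Laplace transform of $\1\{v>0\}(v^4/12+v/3+s^2)$. Subtract them and let $p\to0$, which the bounds above and Lemma~\ref{lem:mean} permit. This shows that the left side of~\eqref{eq:corr} equals $D(s)$, and proves the claim about $D$.

\emph{The tail.} Since $\Lambda$ is even, \eqref{eq:Psi} gives, for $s>0$,
\[
\Psi(-s)=\frac{5D(s)-2sD'(s)}6=-\frac13s^{7/2}\big(s^{-5/2}D(s)\big)' .
\]
Hence
\begin{equation}\label{eq:tauber}
D(s)=3s^{5/2}\int_s^\infty u^{-7/2}\Psi(-u)\,du .
\end{equation}
The function $\Psi$ is non-negative and increasing, and $D(s)\to0$. So $\Psi(-\infty)=0$. As $\Psi'$ is the distribution function of the symmetric variable $\Xi$, it follows that $\Psi(-s)=\EE(\Xi-s)_+$. This is the first assertion of the theorem.

Restricting the integral in~\eqref{eq:tauber} to $u\le s+s^{-2}$ gives
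\[
\PP[\Xi>s+2s^{-2}]\le Cs^5D(s),
\]
which is the required upper bound. In the other direction, \eqref{eq:tauber} gives
\[
\tfrac56D(s)\le\EE(\Xi-s)_+\le s\,\PP[\Xi>s]+\EE(\Xi-2s)_+ .
\]
The last term is negligible by the upper bound, and the lower bound follows.
\end{proof}

\end{document}
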